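\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assump}[thm]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\frS}{\mathfrak S}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sflow}{\operatorname{sf}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\xia}{\xi^{(a)}}
\newcommand{\xis}{\xi^{(s)}}
\newcommand{\mua}{\mu^{(a)}}
\newcommand{\mus}{\mu^{(s)}}

\begin{document}
\title[Singular spectral shift: a short proof]{The singular spectral shift function and the $\mu$-invariant: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spectral shift function, $\mu$-invariant, Fredholm determinant, Birman--Kre\u\i n formula}
\subjclass[2020]{Primary 47A55; Secondary 47A40}

\begin{abstract}
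We give a short proof of Azamov's theorem that the singular spectral shift function equals minus the singular part of Pushnitski's $\mu$-invariant, and so takes integer values. At almost every energy, the imaginary part of the sandwiched resolvent is both meromorphic and integrable in the coupling constant. It therefore has no poles at resonance points, and the theorem reduces to differentiating one determinant.
\end{abstract}
\maketitle

\section*{Introduction}

This note gives a new proof of the main result of \cite{Az1}, Theorem 1.16 of that paper.

Let $H_r=H_0+rV$, $0\le r\le 1$. The spectral shift function $\xi$ is the density of the measure $\varphi\mapsto\int_0^1\Tr(V\varphi(H_r))\,dr$. Splitting each $H_r$ into its absolutely continuous and singular parts gives $\xi=\xia+\xis$. The eigenvalues of the scattering matrix can be reached from $1$ in two ways: by lowering the energy from $\lambda+i\infty$ to $\lambda+i0$, or by raising $r$ from $0$ to $1$. The resulting spectral flows through $e^{i\theta}$ are $\mu(\theta,\lambda)$ and $\mua(\theta,\lambda)$. The theorem says that $\mus=\mu-\mua$ is independent of $\theta$ and equals $-\xis$.

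Two routes to this result are known to us. The first \cite{Az1,Az2,AD1} writes the scattering matrix as a chronological exponential built from wave matrices. It then expresses $\xi$ and $\xia$ as averages of $-\mu$ and $-\mua$, and compares the two flows by a homotopy. The second \cite{Az3,Az4} is the short proof of \cite{AD1}, and identifies $\xis$ with the total resonance index. One follows the splitting of real poles in the complex $r$-plane, computes their residues as Riesz projections, and deforms a contour. One must also show that a certain trace has no real poles, which \cite{AD1} deduces from a formula for the derivative of the scattering matrix. Passing from the resonance index to $\mus$ takes a further argument \cite{AD2}.

The proof below uses none of these constructions. Let $V=G^*JG$ and $T_r(z)=G(H_r-z)^{-1}G^*$. By Tonelli's theorem, the meromorphic function $r\mapsto\Im T_r(\lambda+i0)$ is integrable on $[0,1]$ for a.e.\ $\lambda$, so it has no poles there. Hence the quotient
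\[
 W=(1+rJT_0(z)^*)(1+rJT_0(z))^{-1}
\]
is continuous in $r$ even at $z=\lambda+i0$. One differentiation then computes $\det W$ both on and off the real axis, and shows that $-2\pi\xi$ and $-2\pi\xia$ are arguments of the same number. This proves integrality. The flows $\mu$ and $\mua$ differ from $-\xi$ and $-\xia$ by one and the same endpoint term, which proves the rest. We work in the generality of \cite{AD1}, which includes that of \cite{Az1}.

Several ingredients are borrowed, although we prove them. The formulas \eqref{F:limits} are in \cite[\S 3]{AD1}. The quotient $W$ comes from the classical proof of the Birman--Kre\u\i n formula (cf.\ \cite[\S 8.4]{Ya}), and is used for non-real $z$ in \cite{AD2}. The comparison of eigenvalues in Lemma~\ref{L:eig} follows \cite[\S 4]{Pu}. Through that lemma, Proposition~\ref{P:det} corresponds to two formulas obtained in \cite{Az1} from chronological exponentials. Lemma~\ref{L:flow} is standard for unitary operators \cite{KL,ACLR}. Our contribution is the removal of the poles by integrability, and the direct route that this opens.

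\section{Results}

Hilbert spaces are separable, and $\frS_1$, $\frS_2$ are the trace and Hilbert--Schmidt classes. We use freely the basic properties of traces and determinants, including Lidskii's theorem \cite{Si2}, and the continuity of isolated eigenvalues \cite{Ka}. Eigenvalues are counted with algebraic multiplicity. We also need three classical theorems.

\smallskip
\noindent\emph{Fatou} \cite[\S 1.2]{Ya}. If $m$ is a real measure with $\int(1+t^2)^{-1}d|m|<\infty$, then its Poisson integral at $\lambda+iy$ tends, as $y\to0^+$, to the density of the absolutely continuous part of $m$ for a.e.\ $\lambda$.

\smallskip
\noindent\emph{Birman--\`Entina} \cite[Theorems 6.1.5, 6.1.9]{Ya}. If $H$ is self-adjoint and $K\in\frS_2$, then for a.e.\ $\lambda$ the operator $K(H-\lambda-iy)^{-1}K^*$ converges in norm as $y\to0^+$, and its imaginary part converges in $\frS_1$.

\smallskip
\noindent\emph{Kre\u\i n} \cite[\S 8.7]{Ya}. If $(H_1-z)^{-1}-(H_0-z)^{-1}\in\frS_1$ for non-real $z$, then its trace is $-\int(t-z)^{-2}\eta(t)\,dt$ for some real $\eta\in L^1(\R,(1+t^2)^{-1}dt)$.

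\begin{assump}\label{A}
$H_0$ is self-adjoint, $V=G^*JG$ with $G$ and $J=J^*$ bounded, and $(H_0-i)^{-1}G^*\in\frS_2$.
\end{assump}

This is assumed throughout. It follows from \cite[Assumption 1.5]{Az1} with $p=1$. Indeed, there $V$ is bounded and $V(H_0-i)^{-1}\in\frS_1$. Hence $(H_0-i)^{-1}|V|(H_0+i)^{-1}\in\frS_1$, and one can take $G=|V|^{1/2}$, $J=\operatorname{sgn}V$. Parts (ii)--(iv) of that assumption will not be needed.

For $z=\lambda+iy$, $y>0$, and $r\in[0,1]$ put
\[
 R_r(z)=(H_r-z)^{-1},\quad T_r(z)=GR_r(z)G^*,\quad
 B_r(z)=\Im T_r(z).
\]
Then $B_r=y(R_rG^*)^*R_rG^*\ge0$, and the second resolvent identity gives
\begin{equation}\label{F:res}
 Q_r:=(1+rJT_0)^{-1}=1-rJT_r,\quad R_rG^*=R_0G^*Q_r,\quad B_r=Q_r^*B_0Q_r .
\end{equation}
In particular, $R_r(z)G^*$ is $\frS_2$-continuous and $B_r(z)$ is $\frS_1$-continuous in $(z,r)$.

Let $E_r$ be the spectral measure of $H_r$. For bounded Borel sets $\Delta$ put
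\[
 \rho_r(\Delta)=\Tr(GE_r(\Delta)G^*),\qquad \Phi_r(\Delta)=\Tr(JGE_r(\Delta)G^*).
\]
Thus $\Phi_r(\varphi)=\Tr(V\varphi(H_r))$ for $\varphi\in C_c(\R)$ whenever $V\varphi(H_r)\in\frS_1$. The Poisson integrals of $\rho_r$ and $\Phi_r$ are $\pi^{-1}\Tr B_r(z)$ and $\pi^{-1}\Tr(JB_r(z))$, and
\begin{equation}\label{F:bound}
 |\Phi_r|\le\|J\|\rho_r,\qquad \int\frac{d\rho_r(t)}{1+t^2}=\Tr B_r(i)\le C,\quad r\in[0,1].
\end{equation}
Replacing $E_r$ by its absolutely continuous and singular parts gives the Lebesgue decomposition $\Phi_r=\Phi_r^{(a)}+\Phi_r^{(s)}$. By definition,
\[
 \xi=\int_0^1\Phi_r\,dr,\qquad \xia=\int_0^1\Phi^{(a)}_r\,dr,\qquad \xis=\int_0^1\Phi^{(s)}_r\,dr=\xi-\xia .
\]

The measure $\xi$ is known to be absolutely continuous \cite{AS,AD1}. We recall why (cf.\ \cite{Si1}). The trace of $R_1-R_0=-\int_0^1R_rVR_r\,dr$ is $-\int(t-z)^{-2}d\xi(t)$. By Kre\u\i n's theorem the Poisson integral of $\xi-\eta\,dt$ has zero gradient, so $\xi=(\eta+\mathrm{const})\,dt$. Since $\xia$ also vanishes on null sets, all three measures have densities, which we denote by the same symbols.

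Let $\Lambda$ be the set of $\lambda\in\R$ for which $T_0(\lambda+i0)$ and $T_1(\lambda+i0)$ exist in norm and $B_0(\lambda+i0)$ exists in $\frS_1$. This set has full measure. To see this, apply the Birman--\`Entina theorem to $K=GE_r(\Delta)$, where $r=0,1$ and $\Delta$ is a bounded open interval. For $\lambda\in\Delta$ the remainder $GE_r(\R\setminus\Delta)R_r(z)G^*$ converges in norm, and by \eqref{F:bound} its imaginary part has trace norm $O(y)$.

For $\lambda\in\Lambda$ the operator $T_0(\lambda+i0)$ is compact, so $Q_r(\lambda+i0)=(1+rJT_0(\lambda+i0))^{-1}$ is meromorphic in $r\in\C$. Its poles in $[0,1]$, the \emph{resonance points}, form a finite set $\gamma_\lambda$. Letting $y\to0^+$ in \eqref{F:res}, we see that $1\notin\gamma_\lambda$, and that for $r\in[0,1]\setminus\gamma_\lambda$ the limit $B_r(\lambda+i0)=Q_r^*B_0Q_r$ exists in $\frS_1$.

\begin{lemma}\label{L:poles}
For a.e.\ $\lambda\in\Lambda$ the function $r\mapsto B_r(\lambda+i0)$ extends to an $\frS_1$-continuous function on $[0,1]$, and
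\begin{equation}\label{F:limits}
\begin{split}
 \xi(\lambda)&=\lim_{y\to0^+}\frac1\pi\int_0^1\Tr(JB_r(\lambda+iy))\,dr,\\
 \xia(\lambda)&=\frac1\pi\int_0^1\Tr(JB_r(\lambda+i0))\,dr.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The first formula is Fatou's theorem for $\xi$. Next, consider the limits of $\pi^{-1}\Tr B_r(\lambda+iy)$ and $\pi^{-1}\Tr(JB_r(\lambda+iy))$ as $y\to0^+$, set equal to $0$ where no finite limit exists. They are Borel functions of $(\lambda,r)$. For each $r$ they are the densities of $\rho_r^{(a)}$ and $\Phi_r^{(a)}$, again by Fatou's theorem. So \eqref{F:bound} and Fubini's theorem give the second formula. Since $B_r\ge0$, Tonelli's theorem gives
\[
 \int_\Lambda\int_0^1\|B_r(\lambda+i0)\|_1\,dr\,\frac{d\lambda}{1+\lambda^2}\le\pi C .
\]
Hence the inner integral is finite for a.e.\ $\lambda$. But, with $T=T_0(\lambda+i0)$,
\[
 B_r(\lambda+i0)=(1+rT^*J)^{-1}B_0(\lambda+i0)(1+rJT)^{-1}
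\]
is an $\frS_1$-valued meromorphic function of $r$. Near a pole $r_0$ its norm is at least $c|r-r_0|^{-1}$ with $c>0$, which is not integrable. So it has no poles in $[0,1]$.
\end{proof}

Fix such a $\lambda$. From now on $T=T_0$, $B_r$ and $Q_r$ are evaluated at $\lambda+iy$, $y\ge0$, where $y=0$ means $\lambda+i0$. For $y\ge0$ and $r\in[0,1]$ define
\[
 \Xi(y,r)=\frac1\pi\int_0^r\Tr(JB_s)\,ds,\qquad W(y,r)=1-2irJ(1+rT^*J)B_r .
\]
Then \eqref{F:limits} reads $\xi(\lambda)=\Xi(0^+,1)$ and $\xia(\lambda)=\Xi(0,1)$. By Lemma~\ref{L:poles}, $W(y,\cdot)$ is $\frS_1$-continuous on $[0,1]$ for every $y\ge0$. Outside the finite set $\{0\}\times\gamma_\lambda$, \eqref{F:res} gives
\begin{equation}\label{F:W}
 W(y,r)=1-2irJB_0Q_r=(1+rJT^*)Q_r .
\end{equation}
Since $1\notin\gamma_\lambda$, it follows that $W(\cdot,1)$ is $\frS_1$-continuous on $[0,\infty)$.

\begin{prop}\label{P:det}
For all $y\ge0$ and $r\in[0,1]$, $\det W(y,r)=e^{-2\pi i\,\Xi(y,r)}$.
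\end{prop}

\begin{proof}
Fix $y$, and let $r$ be a point where \eqref{F:W} holds. Since $1+rT^*J$ has the inverse $Q_r^*$, the operator $1+rJT^*$ is invertible too, and $(1+rJT^*)^{-1}J=JQ_r^*$. From $\frac d{dr}(rQ_r)=Q_r^2$ we get $\partial_rW=-2iJB_0Q_r^2$. Hence
\[
 \frac{\partial_r\det W}{\det W}=\Tr(\partial_rW\cdot W^{-1})
 =-2i\Tr\big(JB_0Q_r(1+rJT^*)^{-1}\big)=-2i\Tr(JB_r).
\]
So the function $e^{2\pi i\,\Xi}\det W$, which is continuous in $r\in[0,1]$, has zero derivative outside a finite set. It equals $1$ at $r=0$.
\end{proof}

Integrality of $\xis$ is already visible. By continuity of $W(\cdot,1)$,
\begin{equation}\label{F:int}
 e^{-2\pi i\xi(\lambda)}=\det W(0,1)=e^{-2\pi i\xia(\lambda)},\qquad\text{so}\quad\xis(\lambda)\in\mathbb Z .
\end{equation}

It remains to identify this integer. The invariants $\mu$ and $\mua$ are defined by the eigenvalues of the unitary operator
\[
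 M(z,r)=(H_r-\bar z)(H_r-z)^{-1}(H_0-z)(H_0-\bar z)^{-1}
\]
and of the scattering matrix. As in \cite{Az1}, the scattering matrix at fixed $\lambda$ is specified, for $r\notin\gamma_\lambda$, by its stationary representation \cite[Chapter 5]{Ya}, \cite[\S 9]{Pu}:
\[
 S(\lambda;H_r,H_0)=1-2\pi irZ_0(\lambda)J(1+rT_0(\lambda+i0)J)^{-1}Z_0(\lambda)^* .
\]
Here $Z_0(\lambda)u$ is the value at $\lambda$ of $G^*u$ in a spectral representation of the absolutely continuous part of $H_0$. We use only the relation $\pi Z_0(\lambda)^*Z_0(\lambda)=B_0(\lambda+i0)$. It holds a.e., and we assume it at our $\lambda$.

\begin{lemma}\label{L:eig}
The function $r\mapsto S(\lambda;H_r,H_0)$ extends continuously to $[0,1]$. Apart from $1$, the eigenvalues of $W(y,r)$ are those of $M(\lambda+iy,r)$ if $y>0$, and those of $S(\lambda;H_r,H_0)$ if $y=0$. They lie on the unit circle, and for $y>0$ they lie within distance $2\|V\|/y$ of $1$.
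\end{lemma}

\begin{proof}
For $y>0$ we have $(H_r-\bar z)R_r(z)=1+2iyR_r(z)$, so the second resolvent identity gives
\[
 M(z,r)=1-2iyrR_r(z)VR_0(z)^*,\qquad \|M(z,r)-1\|\le2\|V\|/y .
\]
Put $Z=(y/\pi)^{1/2}R_0(z)G^*$ if $y>0$ and $Z=Z_0(\lambda)$ if $y=0$, and let $X_r=ZQ_r$. In both cases $\pi Z^*Z=B_0$. Hence $\pi\|X_r\|_2^2=\Tr B_r$ is bounded, and the meromorphic function $X_r$ has no poles in $[0,1]$. Now $M$, respectively $S$, equals $1-2\pi irX_r(JZ^*)$, while $W=1-2\pi ir(JZ^*)X_r$. Interchanging two factors preserves the non-zero eigenvalues of their product, with multiplicities. Finally, the eigenvalues of $W$ have modulus $1$ for $y>0$, as $M$ is unitary. By continuity this extends first to $y=0$, $r\notin\gamma_\lambda$, and then to all $r$.
\end{proof}

We recall the definition of spectral flow \cite[\S 3]{Pu}. Let $U_t$, $0\le t\le1$, be a continuous path in $1+\frS_1$ with spectra on the unit circle, and let $\theta\in(0,2\pi)$. By compactness there are $0=t_0<\dots<t_n=1$ and $\alpha_k\in(\theta,2\pi)$ such that $e^{i\alpha_k}$ is not an eigenvalue of $U_t$ for $t\in[t_{k-1},t_k]$. Let $N_k(t)$ be the number of eigenvalues of $U_t$ on the arc $\{e^{i\phi}:\theta<\phi<\alpha_k\}$. Then
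\[
 \sflow(\theta;U)=\sum_{k=1}^n\big(N_k(t_k)-N_k(t_{k-1})\big).
\]
If the eigenvalues are listed as $e^{i\theta_j(t)}$ with $\theta_j$ continuous and $\theta_j(0)=0$, this is the sum $-\sum_j\lfloor(\theta-\theta_j(1))/2\pi\rfloor$ used in \cite{Az1}. Indeed, on $[t_{k-1},t_k]$ the function $-\lfloor(\theta-\theta_j(t))/2\pi\rfloor$ differs by a constant from the contribution of $e^{i\theta_j(t)}$ to $N_k(t)$.

For $\alpha\in(0,2\pi)$ let $a_\alpha(U_t)$ be the sum of the arguments of the eigenvalues of $U_t$, each taken in $(\alpha-2\pi,\alpha]$. The sum converges absolutely, since $U_t-1\in\frS_1$.

\begin{lemma}\label{L:flow}
Let $U_0=1$, and let $\det U_t=e^{i\omega(t)}$ with $\omega$ continuous and $\omega(0)=0$. Then $2\pi\sflow(\theta;U)=\omega(1)-a_\theta(U_1)$.
\end{lemma}

\begin{proof}
Let $t\in[t_{k-1},t_k]$. Cut the plane along the ray through $e^{i\alpha_k}$, and put $g(w)=(w-1)^{-1}\log w$ with $\log1=0$. This function is holomorphic near the spectrum of $U_t$, so $g(U_t)$ is norm continuous. By Lidskii's theorem, $ia_{\alpha_k}(U_t)=\Tr\big((U_t-1)g(U_t)\big)$. Thus $a_{\alpha_k}(U_t)$ is a continuous argument of $\det U_t$, and on this interval
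\[
 2\pi N_k(t)=a_{\alpha_k}(U_t)-a_\theta(U_t)=\omega(t)-a_\theta(U_t)+\mathrm{const}.
\]
Now add the increments over $k$.
\end{proof}

Given $\theta$, choose $Y>2\|V\|/|e^{i\theta}-1|$. By Lemma~\ref{L:eig}, the eigenvalues of $W$ avoid a neighbourhood of $e^{i\theta}$ when $y\ge Y$, so paths in this region have zero flow. Pushnitski's invariant $\mu(\theta,\lambda)$ is the flow of the eigenvalues of $M(\lambda+iy,1)$ as $y$ decreases from $\infty$ to $0^+$. By the same lemma, it is the flow of $W(y,1)$ as $y$ decreases from $Y$ to $0$. Likewise $\mua(\theta,\lambda)$, the flow of $S(\lambda;H_r,H_0)$ as $r$ increases from $0$ to $1$, is the flow of $W(0,r)$.

\begin{thm}\label{T:main}
Under Assumption~\ref{A}, for a.e.\ $\lambda\in\R$ and all $\theta\in(0,2\pi)$,
\[
 \mus(\theta,\lambda):=\mu(\theta,\lambda)-\mua(\theta,\lambda)=-\xis(\lambda).
\]
In particular, $\mus$ is independent of $\theta$, and $\xis$ takes integer values a.e.
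\end{thm}

\begin{proof}
Consider $W(y,r)$ along the two paths
\[
 (Y,0)\to(Y,1)\to(0,1)\qquad\text{and}\qquad(0,0)\to(0,1).
\]
Along each of them $W$ moves continuously from $1$ to $W(0,1)$. The flows are $\mu$ and $\mua$. By Proposition~\ref{P:det}, the continuous argument of $\det W$ ends at $-2\pi\Xi(0^+,1)=-2\pi\xi(\lambda)$ on the first path, and at $-2\pi\Xi(0,1)=-2\pi\xia(\lambda)$ on the second. So Lemma~\ref{L:flow} gives
\[
 \mu(\theta,\lambda)=-\xi(\lambda)-\frac{a_\theta(W(0,1))}{2\pi},\qquad
 \mua(\theta,\lambda)=-\xia(\lambda)-\frac{a_\theta(W(0,1))}{2\pi}.
\]
Subtracting these equalities proves the theorem.
\end{proof}

Lemma~\ref{L:eig} and \eqref{F:int} also give the Birman--Kre\u\i n formula.

\begin{cor}
Under Assumption~\ref{A}, for a.e.\ $\lambda\in\R$,
\[
 \det S(\lambda;H_1,H_0)=e^{-2\pi i\xia(\lambda)}=e^{-2\pi i\xi(\lambda)}.
\]
\end{cor}

\appendix
\section{Example}

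The familiar rank one case shows how the two expressions in \eqref{F:limits} come to differ. Let $Gu=\langle v,u\rangle$ with $v\ne0$, and let $J=1$. Then $T=T_0(z)$ is a number, and for $y>0$
\[
 B_r=\frac{\Im T}{|1+rT|^2},\qquad W=\frac{1+r\overline T}{1+rT},\qquad
 \Xi(y,1)=\frac1\pi\arg(1+T)\in(0,1).
\]
A resonance point occurs exactly when $T_0(\lambda+i0)$ is real and less than $-1$. For a.e.\ such $\lambda$ we have $\xi(\lambda)=1$. On the other hand $\xia(\lambda)=0$, because $B_r(\lambda+i0)=0$ off the resonance point. As $y$ decreases to $0$, the number $W(y,1)$ makes one clockwise turn, while $W(0,r)\equiv1$. Thus $\mu=-1$, $\mua=0$ and $\xis=1$. For a.e.\ other $\lambda$ the limit in \eqref{F:limits} can be taken under the integral, and $\xis(\lambda)=0$.

For instance, let $H_0=(-d^2/dx^2)\oplus0$ on $L^2(\R)\oplus\C$ and $v=0\oplus1$. Then $T=-1/z$, and $\xis$ is the indicator of $(0,1)$, the interval swept out by the embedded eigenvalue $r$ of $H_r$.

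\end{document}
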